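\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\proj}{proj}

\title{Projection Constants of Isomorphic Copies of $\ell_1^n$ in $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma(n,\lambda)$ be the largest relative projection constant of a subspace of $L_1$ that is $\lambda$-isomorphic to $\ell_1^n$. In 1981, Bourgain proved that $\gamma(n,\lambda)$ is unbounded in $n$ for a large constant $\lambda$, and asked for estimates of its growth. The best bounds known to us were $\Omega(\log n)$ and $O(\sqrt n)$.

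We prove that $\gamma(n,\lambda)=n^{1/2-\widetilde\Theta(1/\lambda)}$ for every large constant $\lambda$. Thus copies of $\ell_1^n$ come arbitrarily close to the Kadec--Snobar exponent $1/2$, but do not reach it at any fixed distortion. We also locate the onset of polynomial growth: $\log\gamma(n,2+\eps)$ has order $\sqrt{\log n}+\log n/\log(1/\eps)$, uniformly for $0\le\eps\le 1/2$.

Our examples are the column spaces of sparse matrices. For $1<p<2$, the same construction gives uniformly isomorphic copies of $\ell_p^n$ in $L_p$ whose projection constants come arbitrarily close to Lewis's exponent $1/p-1/2$.
\end{abstract}

\section{Introduction}

An isometric copy of $\ell_1^n$ in $L_1$ is spanned by disjointly supported functions, and so it is the range of a projection of norm $1$. Dor \cite{Dor75} showed that this is stable: a subspace at Banach--Mazur distance $\lambda<\sqrt2$ from $\ell_1^n$ is the range of a projection whose norm is bounded in terms of $\lambda$ alone. Bourgain \cite{Bou81} showed that this fails for large $\lambda$, and thereby constructed an uncomplemented copy of $\ell_1$ in $L_1$.

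We study the size of this failure. For a finite-dimensional subspace $E$ of a space $L_p=L_p(\mu)$, let $\proj(E)$ be the infimum of the norms of projections from $L_p$ onto $E$. Define
\[
\gamma_p(n,\lambda):=\sup\{\proj(E) : E\subseteq L_p(\mu),\ d(E,\ell_p^n)\le\lambda\},\qquad \gamma:=\gamma_1,
\]
where $d$ is the Banach--Mazur distance and $\mu$ ranges over $\sigma$-finite measures. The following problem comes from \cite{Bou81}.

\begin{question}[Bourgain]\label{q}
For fixed $\lambda$, how fast does $\gamma(n,\lambda)$ grow with $n$?
\end{question}

In dual form, the question compares linear and nonlinear solutions of linear equations. Suppose that a map of norm at most $\lambda$ from $\ell_\infty^m$ onto $\ell_\infty^n$ gives every unit vector a preimage of norm at most $1$. How large must the preimages be if they are to be chosen linearly?

\subsection{Earlier bounds}

The Kadec--Snobar theorem \cite{KS71} gives $\gamma(n,\lambda)\le\sqrt n$, using only the dimension of $E$. Bourgain's example gives a lower bound of a power of $\log\log n$.

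A logarithmic lower bound is implicit in the theory of oblivious routing. The cut space of a bounded-degree expander, with the $\ell_1$ norm on the edges, is uniformly isomorphic to an $\ell_1$ space. Projections onto it correspond to linear routing schemes, whose congestion is $\Omega(\log n)$ because most pairs of vertices are at logarithmic distance. See \cite{KM11,KLOS14,FKPS24} for this correspondence and for routing on expanders. By R\"acke's theorem \cite{Rac08}, no cut space can give more than $O(\log n)$. To our knowledge, it was not known whether $\gamma(n,\lambda)$ is ever superlogarithmic for fixed $\lambda$, or whether it is always $o(\sqrt n)$.

For $1<p<2$, Lewis \cite{Lew78} proved that $\proj(E)\le n^{1/p-1/2}$ for every $n$-dimensional $E\subseteq L_p$. Uncomplemented copies of $\ell_p$ were obtained by Bennett, Dor, Goodman, Johnson and Newman \cite{BDGJN77} from badly complemented Euclidean subspaces. A well-complemented Euclidean subspace of $\ell_p^n$ has dimension $O_p(n^{2-2/p})$, so embedding such a summand badly gives at most the exponent $(2-2/p)(1/p-1/2)$. This exponent vanishes as $p\to1$.

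\subsection{Our results}

We answer Question~\ref{q} for all $\lambda\ge2$, to the precision stated below. Scalars are real throughout. The letters $c$ and $C$ denote positive universal constants that may change from line to line, and subscripts in asymptotic notation indicate any dependence on parameters.

\subsubsection{Large distortion}

Our main theorem says that the growth is polynomial, with an exponent that tends to $1/2$ at a rate of essentially $1/\lambda$.

\begin{mtheorem}[Growth of $\gamma$]\label{thm:main}
There is a universal $\lambda_0$ such that, for every $\lambda\ge\lambda_0$ and every $n\ge n_0(\lambda)$,
\[
n^{\frac12-\frac{C(\log\lambda)^{5/2}}{\lambda}}\ \le\ \gamma(n,\lambda)\ \le\ 4\lambda\, n^{\frac12-\frac1{8\lambda}} .
\]
The upper bound holds for all $n\ge1$ and all $\lambda\ge1$.
\end{mtheorem}

The two estimates for the distance of the exponent from $1/2$ differ by a factor $O((\log\lambda)^{5/2})$. We do not know whether some logarithmic factor is necessary.

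\subsubsection{Distortion close to $2$}

Polynomial growth does not need large distortion. It begins immediately above $\lambda=2$.

\begin{mtheorem}[Onset of polynomial growth]\label{thm:two}
For all sufficiently large $n$ and all $0\le\eps\le\frac12$,
\[
\log\gamma(n,2+\eps)=\Theta\Big(\sqrt{\log n}+\frac{\log n}{\log(1/\eps)}\Big),
\]
where the second term is read as $0$ when $\eps=0$.
\end{mtheorem}

In particular, $\gamma(n,2)=\exp(\Theta(\sqrt{\log n}))$, while $\gamma(n,\lambda)\ge n^{\Omega_\lambda(1)}$ for every $\lambda>2$. The examples come from matrices with at most three nonzero entries in each row. Incidence matrices of graphs, which have two, give only logarithmic growth.

\subsubsection{Copies of $\ell_p^n$ for $1<p<2$}

The construction for Theorem~\ref{thm:main} works for every $p<2$.

\begin{mtheorem}[Approaching Lewis's bound]\label{thm:p}
For every $1<p<2$ and $\eta>0$ there is a $\lambda$ such that $\gamma_p(n,\lambda)\ge n^{\frac1p-\frac12-\eta}$ for all sufficiently large $n$.
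\end{mtheorem}

\section{Proof overview}

For the lower bounds, we construct a matrix $T$ that is well conditioned in $\ell_1$ but very badly conditioned in $\ell_\infty$. More precisely, for many $i$ there is a \emph{test vector} $x$ with $x_i=1$ and with $\norm{Tx}_\infty$ tiny. A left inverse of $T$ has to recover $x_i$ from $Tx$, so its $i$th row has large $\ell_1$ norm. If $T$ does not have too many rows, then some column of the left inverse has large $\ell_1$ norm as well.

\subsection{Theorem~\ref{thm:two}: three entries in each row}

Take a random sign matrix with three nonzero entries in each row and $t$ in each column. Since $\E|{\pm1}\pm1\pm1|=3/2$, its distortion tends to $2$ as $t$ grows. To build a test vector, put $1$ at a column whose neighborhood is a tree, and cancel each row by giving half of the parent's value, suitably signed, to each of the two children. After $\ell$ rounds, the rows that remain uncanceled have size $2^{-\ell}$, and we can take $\ell$ of order $\log n/\log t$. These are the tree vectors of Guruswami, Manohar and Mosheiff \cite{GMM21}; a related construction of Alon appears in \cite{GLW08}.

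\subsection{Theorems~\ref{thm:main} and~\ref{thm:p}: a tree of butterflies}

To approach the exponent $1/2$, a test vector must spread over $d$ coordinates while its entries shrink by almost $\sqrt d$. A butterfly network of orthogonal gates does exactly this. However, the equations of a butterfly of depth $B$ can have $\ell_1$ distortion exponential in $B$.

\paragraph{Step 1: a block with nearly linear distortion.}
We join two butterflies at a common input and insert random signs between all layers. A vector that nearly satisfies the equations and is small at both ends can be approximately described at any layer in two ways, one from each end. Both descriptions come from small nets, and the random signs prevent them from agreeing on a spread-out vector. Such a vector must therefore be nearly sparse. Sparse vectors are detected by one more output, given by a signed expander matrix. For $p<2$, this matrix can be scaled to expand sparse vectors in $\ell_p$ while contracting all vectors in $\ell_2$, so it does little harm to the test vectors.

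\paragraph{Step 2: connecting the blocks.}
We feed each of the three outputs of a block into a new block, which does not increase the order of the distortion. The entries of a test vector shrink by nearly $2^{B/2}$ at a butterfly output, and by a factor $2$ at the third output. With layers of width $N$, only $N^{O(\log B/B)}$ blocks are needed to bring all entries down to $N^{-1/2+O(\log B/B)}$.

\subsection{The upper bounds: replacing vectors by random scalars}

By duality, a good projection exists if the lower bound on $T$ survives when the coefficients are vectors in $\ell_\infty^n$. We may replace $\ell_\infty^n$ by $\ell_q^n$ at a cost of $n^{1/q}$. We then replace each vector by a random scalar of the same size, in a way that approximately respects all linear relations. For $q$ near $2$, Gaussian variables composed with the Mazur map have relative error $O(q-2)$. For large $q$, slightly biased signs have relative error $\frac12-e^{-O(q)}$. These two estimates give the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:two}.

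\subsection{Organization}

Section~\ref{sec:prelim} contains two criteria for projections and the results that we quote. Section~\ref{sec:large} proves Theorem~\ref{thm:p} and the lower bound in Theorem~\ref{thm:main}. Section~\ref{sec:two} proves the lower bound in Theorem~\ref{thm:two}, and Section~\ref{sec:upper} proves both upper bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

We write $x^*(k)$ for the $k$th largest absolute value of a coordinate of $x$, and $\norm{A}_p$ for the $\ell_p\to\ell_p$ norm of a matrix. For a set $S$ of coordinates, $x_S$ agrees with $x$ on $S$ and vanishes elsewhere. Replacing $E\subseteq L_p$ by $E\oplus_p\R\subseteq L_p\oplus_p\R$ shows that $\gamma_p(n,\lambda)$ is nondecreasing in $n$.

\subsection{Two criteria for projections}

Both criteria are applications of the standard trace duality for projection constants.

\begin{lemma}[Test vectors]\label{lem:test}
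Let $T\in\R^{m\times n}$ satisfy $\norm{Tx}_p\ge\theta\norm{x}_p$ for all $x$, where $\theta>0$. Let $I\subseteq[n]$ be nonempty, and for $i\in I$ let $x^{(i)}$ be a vector with $x^{(i)}_i=1$. Put $\rho_r=\max_{i\in I}|(Tx^{(i)})_r|$. Then the range $E\subseteq\ell_p^m$ of $T$ satisfies
\[
\proj(E)\ge\frac{\theta\,|I|^{1/p}}{\sum_r\rho_r}.
\]
\end{lemma}

\begin{proof}
Given a projection $P$ onto $E$, let $S=T^{-1}P$. Then $ST$ is the identity, and every column of $S$ has $\ell_p$ norm at most $\norm P_p/\theta$. Hence
\[
|I|=\sum_r\sum_{i\in I}S_{ir}(Tx^{(i)})_r\le\sum_r\rho_r\,|I|^{1-1/p}\,\norm P_p/\theta .\qedhere
\]
\end{proof}

\begin{definition}
A \emph{$\beta$-additive process} on $\ell_q^n$ is a family of random variables $X_y$, indexed by the unit vectors $y\in\ell_q^n$, such that $X_{-y}=-X_y$, $\E|X_y|=1$, and
\[
\E\Big|\sum_i a_iX_{y_i}\Big|\le\beta\sum_i|a_i|\qquad\text{for every finite relation }\sum_i a_iy_i=0 .
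\]
\end{definition}

\begin{lemma}[Processes give projections]\label{lem:process}
If $\ell_q^n$ has a $\beta$-additive process, $\lambda\ge1$ and $\beta\lambda<1$, then $\gamma(n,\lambda)\le 2\lambda n^{1/q}/(1-\beta\lambda)$.
\end{lemma}

\begin{proof}
Any sum $\sum_i a_iy_i$ can be completed to a relation by one more term, so
\begin{equation}\label{eq:approx}
\E\Big|\sum_i a_iX_{y_i}\Big|\le\beta\sum_i|a_i|+2\Big\|\sum_i a_iy_i\Big\|_q .
\end{equation}
Let $E\subseteq L_1$ satisfy $d(E,\ell_1^n)\le\lambda$. Choose a basis $f_1,\dots,f_n$ with $\norm{f_i}_1\le\lambda$ and $\norm{\sum_i x_if_i}_1\ge\norm x_1$ for all $x$. Given $v_1,\dots,v_n\in\R^n$, write $v_i=c_iy_i$ with $c_i\ge0$ and $\norm{y_i}_q=1$. Applying \eqref{eq:approx} pointwise gives
\[
\sum_i c_i=\E\sum_i|c_iX_{y_i}|\le\int\E\Big|\sum_i f_ic_iX_{y_i}\Big|\le\beta\lambda\sum_i c_i+2\int\Big\|\sum_i f_iv_i\Big\|_q .
\]
Thus the linear functional $\sum_i f_iv_i\mapsto\sum_i v_i(i)$, defined on a subspace of $L_1(\ell_\infty^n)$, has norm at most $L:=2n^{1/q}/(1-\beta\lambda)$. By the Hahn--Banach theorem, it is represented by functions $g_1,\dots,g_n$ with $\sum_j|g_j|\le L$ almost everywhere. They satisfy $\int f_ig_j=\delta_{ij}$, so $f\mapsto\sum_j(\int fg_j)f_j$ is a projection onto $E$ of norm at most $\lambda L$.
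\end{proof}

\subsection{Probabilistic tools and sparse matrices}

For $q\ge2$, Khintchine's inequality bounds the $L_q$ norm of a random signed sum $\sum_j\pm a_j$ by $\sqrt q\,\norm a_2$. Rosenthal's inequality \cite{Ros70}, with the constant from \cite{JSZ85}, gives for independent symmetric $Z_j$
\[
\Big(\E\Big|\sum_jZ_j\Big|^q\Big)^{1/q}\le Cq\Big[\Big(\sum_j\E Z_j^2\Big)^{1/2}+\Big(\sum_j\E|Z_j|^q\Big)^{1/q}\Big].
\]
We also use Maurey's empirical method \cite{Pis81,Car85}.

\begin{lemma}[Maurey]\label{lem:maurey}
Let $\mathcal K$ be the absolute convex hull of at most $L$ Euclidean unit vectors, and let $1\le d\le L$ be an integer. There is a set of at most $(3eL/d)^d$ points that contains a point within Euclidean distance $d^{-1/2}$ of each point of $\mathcal K$.
\end{lemma}

\begin{proof}
A point of $\mathcal K$ is the mean of a random signed generator. The average of $d$ independent samples has mean squared error at most $1/d$, and there are at most $\binom{2L+d-1}{d}$ such averages.
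\end{proof}

The following statement combines two results of \cite{GMM21} on random signed biregular matrices: their $\ell_p$ restricted isometry property, and the bound on their singular values. The restricted isometry property for $p=1$ goes back to \cite{BGIKS08}.

\begin{theorem}[\cite{GMM21}]\label{thm:gmm}
Fix $1\le p<2$ and integers $M\ge2$ and $t\ge(CM)^{1/(2-p)}$. For all sufficiently large $N$ there is a matrix $A\in\{0,\pm1\}^{N\times MN}$, with $t$ nonzero entries in each column and $Mt$ in each row, such that $\norm A_2\le3\sqrt{Mt}$ and
\[
\norm{Ax}_p\ge\tfrac23\,t^{1/p}\norm x_p\qquad\text{whenever $x$ has at most $cN/(Mt^4)$ nonzero coordinates.}
\]
\end{theorem}

\section{Lower bounds for large distortion}\label{sec:large}

In this section, $1\le p<2$ is fixed, $B$ is an integer that is large in terms of $p$, and $M=2B+1$. The width $N$ is a multiple of $2^B$ that is large in terms of $B$ and $p$. We prove the following.

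\begin{proposition}\label{prop:large}
There is a $\lambda\le B^{O_p(1)}$ such that $\gamma_p(n,\lambda)\ge n^{\frac1p-\frac12-O_p(\log B/B)}$ for all sufficiently large $n$. For $p=1$, one can take $\lambda=O(B\log^{3/2}B)$.
\end{proposition}

Theorem~\ref{thm:p} follows by taking $B$ large. The lower bound in Theorem~\ref{thm:main} follows by taking $B=\lfloor c\lambda/\log^{3/2}\lambda\rfloor$.

The proposition rests on the next lemma. We write $x\in(\R^N)^M$ as a sequence of layers $(x_0,\dots,x_{2B})$.

\begin{lemma}[The block]\label{lem:block}
There is a number $1\le K\le B^{O_p(1)}$, independent of $N$ and satisfying $K=O(B\log^{3/2}B)$ if $p=1$, and there are linear maps
\[
J:\R^N\to(\R^N)^M,\qquad G_0:(\R^N)^M\to(\R^N)^{2B},\qquad G_1,G_2,G_3:(\R^N)^M\to\R^N
\]
with the following properties, where $G=(G_0,G_1,G_2,G_3)$ and $F_a=G_aJ$.
\begin{enumerate}
\item $2\norm x_p\le\norm{Gx}_p\le4K\norm x_p$ for all $x$.
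\item $(Jy)_B=y$ and $G_0Jy=0$ for all $y$.
\item $F_1/K$ and $F_2/K$ are orthogonal matrices. Each of their rows has $2^B$ nonzero entries, all equal to $\pm2^{-B/2}$.
\item $\norm{F_3}_2\le1/(2\sqrt B)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:large}: connecting the blocks}

\paragraph{The tree.}
Give the letters $1,2,3$ the weights $2^{-B/2},2^{-B/2},\frac12$. For a word $w$ in these letters, let $\tau(w)$ be the product of the weights of its letters, and let $h(w)$ count its letters in $\{1,2\}$. Call $w$ \emph{inner} if $\tau(w)\ge2^{B/2}N^{-1/2}$. The empty word is inner, as is every prefix of an inner word. A \emph{leaf} is a word $wa$ that is not inner, where $w$ is inner and $a$ is a letter. Every inner word and every leaf satisfies
\begin{equation}\label{eq:words}
\tau(w)\ge N^{-1/2},\qquad\text{and hence}\qquad h(w)\le(\log_2N)/B .
\end{equation}
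Let $\kappa=4(\log_2B)/B$. The $\kappa$th powers of the three weights add up to $2B^{-2}+2^{-\kappa}<1$, so the sum of $\tau(w)^\kappa$ over all words is $O_B(1)$. By \eqref{eq:words}, there are $O_B(N^{\kappa/2})$ inner words and leaves.

\paragraph{The matrix.}
For each inner word $w$, take a block of variables $x^w\in(\R^N)^M$ and an independent uniformly random $N\times N$ signed permutation matrix $\Pi_w$. Let $Tx$ consist of the following vectors, for all inner $w$ and all $a\in\{1,2,3\}$:
\[
G_0x^w,\qquad\qquad
\begin{cases}
G_ax^w-\Pi_{wa}^{-1}x^{wa}_B&\text{if $wa$ is inner,}\\
G_ax^w&\text{if $wa$ is a leaf.}
\end{cases}
\]
Thus $T$ is a direct sum of copies of $G$ minus an operator of norm at most $1$. For every choice of the $\Pi_w$,
\begin{equation}\label{eq:T}
\norm x_p\le\norm{Tx}_p\le(4K+1)\norm x_p .
\end{equation}
For large $N$, the matrix $T$ has at most $N^{1+\kappa}$ columns.

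\paragraph{The test vectors.}
Fix $i\in[N]$. Put $y_\emptyset=e_i$, and for inner $w$ put
\[
x^w=J\Pi_wy_w,\qquad y_{wa}=F_a\Pi_wy_w .
\]
By property~2, all components of $Tx$ vanish except those at the leaves, and the component at a leaf $w$ is $y_w$. Also $x^\emptyset_B=\Pi_\emptyset e_i$. So, after a change of sign where necessary, the $N$ choices of $i$ give test vectors for $N$ distinct columns of $T$.

It remains to bound the entries of $y_w$. Write $|y|_q=N^{-1/q}\norm y_q$. For fixed $y$ and a random signed permutation $\Pi$, we claim that
\begin{align}
\big(\E|F_3\Pi y|_B^B\big)^{1/B}&\le\tfrac12|y|_B,\label{eq:m3}\\
\big(\E|F_a\Pi y|_B^B\big)^{1/B}&\le\Lambda\big(|y|_2+2^{-B/2}|y|_B\big)\qquad(a=1,2),\label{eq:m12}
\end{align}
where $\Lambda=CBK\ge K$. Let $u$ be a row of $F_3$, and write $(\Pi y)_j=\pm y_{\pi(j)}$. Khintchine's inequality and the triangle inequality in $L_{B/2}$ give
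\[
\big(\E|\ip u{\Pi y}|^B\big)^{2/B}\le B\Big(\E\Big(\sum_ju_j^2y_{\pi(j)}^2\Big)^{B/2}\Big)^{2/B}\le B\norm u_2^2\,|y|_B^2 .
\]
With property~4, this proves \eqref{eq:m3}. For $a=1,2$, a coordinate of $F_a\Pi y$ is $K2^{-B/2}$ times a randomly signed sum of $2^B$ coordinates of $y$, sampled without replacement. When $N\ge4^B$, the law of the sampled indices has density at most $2$ with respect to independent sampling. Rosenthal's inequality with $q=B$ now gives \eqref{eq:m12}, since $(2^B)^{1/B}=2$.

Let $P_w=(\E|y_w|_B^B)^{1/B}$. We show by induction that every inner word and every leaf satisfies
\begin{equation}\label{eq:P}
P_w\le(2\Lambda)^{h(w)}\tau(w).
\end{equation}
This is clear for the empty word. As $y_w$ is independent of $\Pi_w$, the step from $w$ to $w3$ is \eqref{eq:m3}. For $a=1,2$, properties~3 and~4 and \eqref{eq:words} give the deterministic bound $|y_w|_2\le K^{h(w)}N^{-1/2}\le\Lambda^{h(w)}\tau(wa)$. So \eqref{eq:m12} gives
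\[
P_{wa}\le\Lambda\big(\Lambda^{h(w)}+(2\Lambda)^{h(w)}\big)\tau(wa)\le(2\Lambda)^{h(wa)}\tau(wa),
\]
which proves \eqref{eq:P}.

At a leaf, the right side of \eqref{eq:P} is at most $P:=2^{B/2}N^{-1/2+\log_2(2\Lambda)/B}$. Bounding a maximum by an $\ell_B$ norm, the expected maximum of $|y_w(v)|$ over the $N$ coordinates $v$ and the $N$ choices of $i$ is at most $N^{2/B}P$. In the notation of Lemma~\ref{lem:test},
\[
\E\sum_r\rho_r\le O_B(N^{\kappa/2})\cdot N\cdot N^{2/B}P\le N^{\frac12+O_p(\log B/B)} .
\]
Fix signed permutations for which $\sum_r\rho_r$ is at most its expectation. By \eqref{eq:T} and Lemma~\ref{lem:test}, the range of $T$ has projection constant at least $N^{1/p-1/2-O_p(\log B/B)}$. Given $n$, choose $N$ to be the largest multiple of $2^B$ with $N^{1+\kappa}\le n$. Monotonicity in $n$ proves the proposition with $\lambda=4K+1$.\qed

\subsection{Proof of Lemma~\ref{lem:block}: constructing the block}

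Identify $[N]$ with $\{0,1\}^B\times[N/2^B]$. For $1\le j\le B$, let $H_j=H_{j+B}$ apply the matrix $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ to the $j$th bit. Given diagonal sign matrices $D_1,\dots,D_{2B}$, put $U_j=H_jD_j$. For $i\le j$, let $W_{j,i}=U_j\cdots U_{i+1}$ and $W_{i,j}=W_{j,i}^{-1}$. All these matrices are orthogonal. Define
\[
Qx=\big(x_0,\ x_1-U_1x_0,\ \dots,\ x_{2B}-U_{2B}x_{2B-1},\ x_{2B}\big).
\]
Since $\norm{U_j}_p\le\sqrt2$, we have $\norm Q_p\le3$. The next lemma, proved in Section~\ref{sec:flat}, shows that $Qx$ controls all but the largest coordinates of $x$.

\begin{lemma}\label{lem:flat}
Fix $0<\delta\le\frac12$. For large $N$, the signs can be chosen so that, for all $x$, all $0\le j\le2B$ and all integers $\delta N\le k\le N$,
\[
x_j^*(k)\le\frac{C\sqrt{\log(M/\delta)}}{k}\,\norm{Qx}_1 .
\]
\end{lemma}

Because $p<2$, we can choose $t\le B^{O_p(1)}$ large enough for Theorem~\ref{thm:gmm} and such that $18Mt^{1/2-1/p}\le1/(2\sqrt B)$. Let $A$ be the matrix from that theorem, and put $R=6t^{-1/p}A$. Then
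\[
\norm R_2\le\frac1{2\sqrt{BM}},\qquad\norm R_p\le L:=6(Mt)^{1-1/p},
\]
where the second bound is the Schur test. Note that $L=6$ when $p=1$. For a suitable $\delta=\Theta(M^{-2}t^{-4})$, we also have $\norm{Rx}_p\ge4\norm x_p$ for every $x$ with at most $M\lceil\delta N\rceil$ nonzero coordinates. Choose the signs by Lemma~\ref{lem:flat} for this $\delta$.

Write $x=x'+x''$, where $x'$ keeps the $\lceil\delta N\rceil$ coordinates of largest absolute value in each layer. We claim that $\norm{x''}_p\le K'\norm{Qx}_p$ for some $1\le K'\le B^{O_p(1)}$. If $p=1$, summing Lemma~\ref{lem:flat} over $j$ and $k$ gives this with
\[
K'=CM\sqrt{\log(M/\delta)}\,\log(1/\delta)=O(B\log^{3/2}B).
\]
If $p>1$, the lemma and H\"older's inequality give
\[
\norm{x''}_p\le(MN)^{1/p}\cdot\frac{C\sqrt{\log(M/\delta)}}{\delta N}\cdot\big((M+1)N\big)^{1-1/p}\norm{Qx}_p ,
\]
in which the powers of $N$ cancel. Put $K=(4+L)K'$. Then
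\[
4\norm x_p\le\norm{Rx'}_p+4\norm{x''}_p\le\norm{Rx}_p+K\norm{Qx}_p .
\]

Let $G$ be the map $(KQ,R)$, with its components grouped as
\[
G_0x=\big(K(x_j-U_jx_{j-1})\big)_{j=1}^{2B},\qquad G_1x=Kx_0,\qquad G_2x=Kx_{2B},\qquad G_3x=Rx .
\]
The last inequality gives $\norm{Gx}_p\ge2\norm x_p$, and $\norm G_p\le3K+L\le4K$. This is property~1. Property~2 holds for $Jy=(W_{j,B}\,y)_{j=0}^{2B}$. Each of $F_1/K=W_{0,B}$ and $F_2/K=W_{2B,B}$ applies one Hadamard gate to each of the $B$ bits. So each nonzero entry is a single product of $B$ factors $\pm2^{-1/2}$, which gives property~3. Finally, $\norm J_2=\sqrt M$, which gives property~4.\qed

\subsection{Proof of Lemma~\ref{lem:flat}: approximate solutions are nearly sparse}\label{sec:flat}

Choose all signs independently and uniformly. Write $Qx=(z_0,\dots,z_{2B+1})$. Since $Q$ is injective, we may assume that $\norm{Qx}_1=1$. The case $j=2B$ is immediate from $x_{2B}=z_{2B+1}$. For $j<2B$, solving the equations from each end gives
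\[
x_j=\sum_{i=0}^jW_{j,i}z_i,\qquad
D_{j+1}x_j=H_{j+1}\Big(W_{j+1,2B}\,z_{2B+1}-\sum_{i=j+1}^{2B}W_{j+1,i}z_i\Big).
\]
Hence $x_j\in\mathcal K_j^-$ and $D_{j+1}x_j\in\mathcal K_j^+$, where $\mathcal K_j^-$ is the absolute convex hull of the columns of $W_{j,i}$ for $i\le j$, and $\mathcal K_j^+$ is that of the columns of $H_{j+1}W_{j+1,i}$ for $i\ge j+1$. Each hull is generated by at most $MN$ unit vectors, and neither depends on $D_{j+1}$.

Fix an integer $k\in[\delta N/3,N/2]$ and let $d=\lfloor ck/\log(M/\delta)\rfloor$. For small $c$ and large $N$, we have $d\log(3eMN/d)\le k/64$. Condition on all the sign matrices except $D:=D_{j+1}$. By Lemma~\ref{lem:maurey}, the two hulls have $d^{-1/2}$-nets $\mathcal N^-$ and $\mathcal N^+$, each of size at most $e^{k/64}$.

Fix $u\in\mathcal N^-$ and $v\in\mathcal N^+$, and consider the $k$ coordinates $a$ where $|u_a|$ is largest. The events $(Du)_av_a\le0$ are independent, and each has probability at least $\frac12$. By Hoeffding's inequality, at least $k/4$ of them occur, except with probability $e^{-k/8}$. In that case
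\begin{equation}\label{eq:sep}
\norm{Du-v}_2\ge\tfrac12\sqrt k\,u^*(k).
\end{equation}
The probability that \eqref{eq:sep} fails for some $j,k,u,v$ is at most $2BNe^{-\delta N/32}<1$. Fix signs for which it never fails.

Given $x$, choose net points $u$ and $v$ within $d^{-1/2}$ of $x_j$ and $Dx_j$. Then $\norm{Du-v}_2\le2d^{-1/2}$, so $u^*(k)\le4/\sqrt{kd}$ by \eqref{eq:sep}. Therefore
\[
x_j^*(2k)\le u^*(k)+(x_j-u)^*(k)\le\frac5{\sqrt{kd}}\le\frac{C\sqrt{\log(M/\delta)}}k .
\]
Applying this with $\lfloor k/2\rfloor$ in place of $k$ proves the lemma.\qed

\section{Lower bounds for distortion close to $2$}\label{sec:two}

We prove the lower bound in Theorem~\ref{thm:two}. By monotonicity, we may assume that $3$ divides $n$. Let $e^{-\sqrt{\log n}}\le\delta\le\delta_0$ and $t=\lceil C_0/\delta^2\rceil$, where $\delta_0$ is a small universal constant and $C_0$ is a large one. Let $A$ be a stack of $t$ independent random $(n/3)\times n$ matrices. In each of them, a uniformly random bijection $[n]\to[n/3]\times[3]$ assigns three columns to every row, and these entries receive independent random signs. All other entries are zero. Thus $A$ has $tn/3$ rows and $\norm A_1=t$.

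\begin{lemma}\label{lem:cond}
With probability at least $0.9$, every $x$ satisfies $\norm{Ax}_1\ge\frac12(1-3\delta)t\norm x_1$.
\end{lemma}

\begin{lemma}\label{lem:tree}
Let $\ell=\lfloor\log n/(3\log(2t))\rfloor-2$. With probability at least $0.9$, there are at least $n/2$ columns $i$ that admit a vector $x$ with $x_i=\norm x_\infty=1$ and $\norm{Ax}_\infty\le2^{-\ell}$.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:two}, given the lemmas]
Fix $A$ satisfying both conclusions, and note that $\ell=\Theta(\log n/\log(1/\delta))$. Since $2/(1-3\delta)\le2+12\delta$, Lemma~\ref{lem:test} applied to $A$ gives
\begin{equation}\label{eq:above}
\gamma(n,2+12\delta)\ge c\,2^\ell .
\end{equation}
The map $Tx=(Ax,\,3\delta t\,x)$ satisfies $\frac12(1+3\delta)t\norm x_1\le\norm{Tx}_1\le(1+3\delta)t\norm x_1$. For this map, the same test vectors have $\sum_r\rho_r\le tn(2^{-\ell}+3\delta)$, so
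\[
\gamma(n,2)\ge\frac c{2^{-\ell}+\delta}.
\]
Taking $\delta=e^{-\sqrt{\log n}}$ gives $\log\gamma(n,2)=\Omega(\sqrt{\log n})$. This suffices when $\eps<12e^{-\sqrt{\log n}}$. For larger $\eps$, we also use \eqref{eq:above} with $\delta=\min(\delta_0,\eps/12)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cond}: the distortion of $A$}

Let $h=\lfloor\delta n\rfloor$. We treat the $h$ largest coordinates by expansion, following \cite{BGIKS08}, and the others by concentration.

\paragraph{Sparse vectors.}
Fix $k\le h$ columns and reveal their $tk$ nonzero entries, column by column. Call an entry a \emph{repeat} if its row already contains a revealed entry. Each entry is a repeat with conditional probability at most $2k/(n-k)\le3k/n$. Put $u=768k/n\le\frac12$. The probability that some $k$ columns have more than $tk/8$ repeats is at most
\[
\binom nk2^{tk}(3k/n)^{tk/8}\le\big(768e\,u^{t/8-1}\big)^k .
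\]
The sum over $k$ is less than $0.01$, since $t$ is large. Assume that none of these events occurs. The number of repeats in a set of columns does not depend on their order.

For $x$ with at most $h$ nonzero coordinates, order the columns by decreasing $|x_i|$, and give each entry of column $i$ the weight $|x_i|$. By summation by parts, the repeats have total weight at most $t\norm x_1/8$. In each row, $|(Ax)_r|$ is at least the total weight minus twice the weight of the repeats. Hence
\begin{equation}\label{eq:rip}
\norm{Ax}_1\ge\tfrac34t\norm x_1 .
\end{equation}
Also, at most $th/8$ rows meet any given set of $h$ columns more than once.

\paragraph{Concentration.}
Fix $\sigma\in\{\pm1\}^n$ and disjoint sets $H,S\subseteq[n]$ with $|H|=h$. Define
\[
g_r=\begin{cases}\sign((A\sigma)_r)&\text{if row $r$ does not meet $H$,}\\ A_{ri}\sigma_i&\text{if it meets $H$ only in column $i$,}\\0&\text{otherwise,}\end{cases}
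\]
and let $\Psi=\ip g{A\sigma_S}$. Average first over the signs of $A$. A nonzero entry in a column of $S$ then contributes $\frac12$ to $\Psi$ if its row misses $H$, and $0$ otherwise. Its row meets $H$ with probability at most $2h/(n-1)\le3\delta$. Thus $\E\Psi\ge\frac12(1-3\delta)t|S|$.

One transposition in a bijection, or one sign change, affects at most two rows and changes $\Psi$ by at most $12$. We apply Azuma's inequality to the martingale that reveals the $tn$ positions and the $tn$ signs. It gives $\Pr[\Psi<\E\Psi-th/8]\le\exp(-c\delta^2tn)$. There are at most $6^n$ triples $(\sigma,H,S)$. So, for large $C_0$, with probability at least $0.99$ all of them satisfy
\begin{equation}\label{eq:psi}
\Psi\ge\tfrac12(1-3\delta)t|S|-th/8 .
\end{equation}

\paragraph{General vectors.}
Given $x$, let $H$ index its $h$ largest coordinates in absolute value, and choose $\sigma$ with $x_i=\sigma_i|x_i|$. Obtain $g'$ from $g$ by setting $g'_r=\sign((Ax_H)_r)$ on the rows that meet $H$ more than once. Then $\ip{g'}{Ax_H}=\norm{Ax_H}_1$. Each altered row has at most one nonzero entry outside $H$, so \eqref{eq:psi} gives
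\[
\ip{g'}{A\sigma_S}\ge\tfrac12(1-3\delta)t|S|-th/4\qquad\text{for all }S\subseteq[n]\setminus H .
\]
Apply this to $S=\{i\notin H:|x_i|>s\}$, and integrate over $0\le s\le\min_{i\in H}|x_i|$. This interval has length at most $\norm{x_H}_1/h$. Together with \eqref{eq:rip}, we obtain
\[
\norm{Ax}_1\ge\ip{g'}{Ax}\ge\tfrac34t\norm{x_H}_1+\tfrac12(1-3\delta)t\norm{x-x_H}_1-\tfrac14t\norm{x_H}_1 ,
\]
which proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:tree}: tree vectors}

Consider the bipartite graph that joins row $r$ to column $j$ when $A_{rj}\ne0$. Explore the ball of radius $2\ell+2$ around a column $i$, revealing one triple at a time. At most $V=(2t)^{\ell+2}\le n^{1/3}$ columns are encountered. Until a column is encountered twice, each new column is uniform among at least $n-V$ possibilities. So the ball fails to be a tree with probability at most $V^2/(n-V)=o(1)$. By Markov's inequality, with probability $1-o(1)$ it is a tree for at least $n/2$ columns $i$.

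For such a column, we use the tree vector of \cite{GMM21}. Put $x_i=1$. If a column $j'$ at depth at most $2\ell$ has parent $r$ and grandparent $j$, put $x_{j'}=-\frac12A_{rj}A_{rj'}x_j$. Set all other coordinates to zero. Then $(Ax)_r=0$ unless $r$ has depth $2\ell+1$, in which case $|(Ax)_r|=2^{-\ell}$.\qed

\section{Upper bounds}\label{sec:upper}

Both upper bounds follow from Lemma~\ref{lem:process} and the next two lemmas.

\begin{lemma}\label{lem:gauss}
For $2\le q\le4$, the space $\ell_q^n$ has a $4(\frac12-\frac1q)$-additive process.
\end{lemma}

\begin{lemma}\label{lem:signs}
There is a universal $q_0$ such that, for $q\ge q_0$, the space $\ell_q^n$ has a $(\frac12-e^{-5q})$-additive process.
\end{lemma}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:two}, given the lemmas]
For Theorem~\ref{thm:main}, take $\frac1q=\frac12-\frac1{8\lambda}$ in Lemma~\ref{lem:gauss}. Then $\beta\lambda=\frac12$, and Lemma~\ref{lem:process} gives the stated bound.

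For Theorem~\ref{thm:two}, let $q=\min\{\sqrt{\log n},\frac15\log(1/\eps)\}$. If $q<q_0$, then $\eps$ is bounded below by a constant, and the bound $\gamma\le\sqrt n$ suffices. Otherwise put $\xi=e^{-5q}\ge\eps$. Since $(\frac12-\xi)(2+\eps)\le1-\xi$, Lemmas~\ref{lem:process} and~\ref{lem:signs} give $\gamma(n,2+\eps)\le5e^{5q}n^{1/q}$, as required.
\end{proof}

From now on, $r=q/2$, and $g$ is a standard Gaussian vector in $\R^n$. The Mazur map
\[
\hat y=\big(\sign(y(j))\,|y(j)|^r\big)_{j=1}^n
\]
takes unit vectors of $\ell_q^n$ to unit vectors of $\ell_2^n$. Differentiating along a segment and using H\"older's inequality shows that $\norm{\hat y-\hat z}_2\le r\norm{y-z}_q$ on the unit ball of $\ell_q^n$.

\subsection{Proof of Lemma~\ref{lem:gauss}: exponents close to $2$}

We use the analytic argument that underlies Shneiberg's stability theorem for interpolation scales \cite{Shn74}. Let $X_y=\sqrt{\pi/2}\,\ip g{\hat y}$. Then $\E|\sum_ia_iX_{y_i}|=\norm{\sum_ia_i\hat y_i}_2$. Suppose that $\sum_ia_iy_i=0$ and $\sum_i|a_i|=1$. For a Euclidean unit vector $u$, consider the entire function
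\[
f(z)=\sum_ia_i\sum_j\sign\big(y_i(j)u(j)\big)\,|y_i(j)|^{qz}\,|u(j)|^{2(1-z)},
\]
where terms with $y_i(j)u(j)=0$ are omitted. H\"older's inequality gives $|f|\le1$ on the strip $0\le\operatorname{Re}z\le1$. By Cauchy's estimate, $|f'|\le4$ on $[\frac14,\frac12]$. The relation gives $f(1/q)=0$, and so $|\ip{\sum_ia_i\hat y_i}u|=|f(\frac12)|\le4(\frac12-\frac1q)$.\qed

\subsection{Proof of Lemma~\ref{lem:signs}: large exponents}

We assume that $q$ is sufficiently large, and put $\zeta=e^{-2q}$. We need two estimates on the correlations between the terms of a relation. They are proved in Section~\ref{sec:corr}.

\begin{lemma}\label{lem:corr}
Let $\sum_ia_iy_i=0$, where the $y_i$ are unit vectors in $\ell_q^n$, $a_1\ge a_2\ge\dots>0$, and $\sum_ia_i=1$.
\begin{enumerate}
\item If $a_1>\frac12-\zeta$, then $\sum_{i>1}a_i\ip{\hat y_1}{\hat y_i}\le-\frac14$.
\item If there are exactly three terms and $b_k=\frac12-a_k$, then
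\[
b_3\ip{\hat y_1}{\hat y_2}+b_2\ip{\hat y_1}{\hat y_3}+b_1\ip{\hat y_2}{\hat y_3}\le-e^{-q}.
\]
\end{enumerate}
\end{lemma}

We define two $\{\pm1\}$-valued processes on one representative of each pair $\{y,-y\}$, and extend them by oddness. The \emph{unbiased} process consists of independent uniform signs. In the \emph{biased} process, the signs are independent given $g$, and the sign at $y$ has conditional mean $\mu_y$, the point of $[-1,1]$ nearest to $\ip g{\hat y}/q$. The Gaussian tail bound gives
\begin{equation}\label{eq:cov}
\big|\E\mu_y\mu_z-q^{-2}\ip{\hat y}{\hat z}\big|\le Ce^{-q^2/4}\le\zeta .
\end{equation}
Let $X$ be the biased process with probability $\zeta/2$, and the unbiased process otherwise.

Consider a relation $\sum_ia_iy_i=0$. Combining parallel terms does not change $\sum_ia_iX_{y_i}$ and does not increase $\sum_i|a_i|$. So we may assume that no two $y_i$ are parallel, that $a_1\ge a_2\ge\dots>0$, and that $\sum_ia_i=1$. There are then at least three terms, and $a_1\le\frac12$ by the triangle inequality. Let $E_0$ and $E_1$ be the values of $\E|\sum_ia_iX_{y_i}|$ for the unbiased and biased processes. Write $s_i$ for the biased sign at $y_i$.

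The quantity $E_0$ is a symmetric convex function of $a$, so it is monotone under majorization. Since $(\frac12,\frac12,0,\dots)$ majorizes $a$, we always have $E_0\le\frac12$.

\paragraph{Case 1: $a_1\le\frac12-\zeta$ and $a_1+a_2+a_3\le1-\zeta$.}
Here $(\frac12-\zeta,\frac12-\zeta,\zeta,\zeta,0,\dots)$ majorizes $a$, which gives $E_0\le\frac12(1-\zeta)$. As $E_1\le1$, the value for $X$ is at most $\frac12-\frac\zeta4+\frac{\zeta^2}4\le\frac12-e^{-5q}$.

\medskip
In the other two cases we show that $E_1\le\frac12-\zeta$. The value for $X$ is then at most $\frac12-\frac{\zeta^2}2\le\frac12-e^{-5q}$.

\paragraph{Case 2: $a_1>\frac12-\zeta$.}
We have $\sum_ia_is_i=\sum_{i>1}a_i(s_1+s_i)-(1-2a_1)s_1$ and $|s_1+s_i|=1+s_1s_i$. By \eqref{eq:cov} and the first part of Lemma~\ref{lem:corr},
\[
E_1\le(1-2a_1)+(1-a_1)+\sum_{i>1}a_i\E s_1s_i\le\frac12+4\zeta-\frac1{4q^2}\le\frac12-\zeta .
\]

\paragraph{Case 3: $a_1+a_2+a_3>1-\zeta$.}
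Suppose first that there are exactly three terms. Since each $a_k\le\frac12$, every choice of signs satisfies
\[
|a_1s_1+a_2s_2+a_3s_3|=\tfrac12+b_3s_1s_2+b_2s_1s_3+b_1s_2s_3 .
\]
By \eqref{eq:cov} and the second part of Lemma~\ref{lem:corr}, the expectation is at most $\frac12-q^{-2}e^{-q}+\zeta$.

In general, write $\sum_{i\ge3}a_iy_i=a'y'$ with $a'\ge0$ and $\norm{y'}_q=1$. Here $a'>0$, because $y_1$ and $y_2$ are not parallel. We have $a_1+a_2+a'\le1$ and $\norm{a_3y_3-a'y'}_q\le\zeta$. Hence $|a_3-a'|\le\zeta$ and $a_3\norm{y_3-y'}_q\le2\zeta$. Given $g$, couple $s_3$ monotonically with a sign $s'$ of mean $\mu_{y'}$, independently of $s_1$ and $s_2$. Then
\[
\E|s_3-s'|=\E|\mu_{y_3}-\mu_{y'}|\le\tfrac rq\norm{y_3-y'}_q=\tfrac12\norm{y_3-y'}_q ,
\]
and so $\E|a_3s_3-a's'|\le2\zeta$. The terms with $i>3$ contribute at most $\zeta$. Apply the three-term bound, after scaling and reordering, to $a_1y_1+a_2y_2+a'y'=0$. It gives $E_1\le\frac12-q^{-2}e^{-q}+4\zeta\le\frac12-\zeta$.\qed

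\subsection{Proof of Lemma~\ref{lem:corr}: negative correlations}\label{sec:corr}

Let $\nu$ be the probability measure on $[n]$ with weights $|y_1(j)|^q$. On its support, put $Y_i(j)=-y_i(j)/y_1(j)$, and let $\phi_i=\E_\nu Y_i$. Then
\begin{equation}\label{eq:nu}
\E_\nu|Y_i|^q\le1,\qquad\phi_i\le1,\qquad\sum_{i>1}a_i\phi_i=a_1,\qquad-\ip{\hat y_1}{\hat y_i}=\E_\nu\sign(Y_i)|Y_i|^r .
\end{equation}

\paragraph{Part 1.}
Every real $u$ satisfies $\sign(u)|u|^r+|u|^{2r}\ge2+3r(u-1)$. For $u\ge0$ this is convexity. For $u<0$, the left side is at least $-\frac14$ and the right side is at most $-1$. Taking expectations gives $-\ip{\hat y_1}{\hat y_i}\ge1-3r(1-\phi_i)$. By \eqref{eq:nu}, and since $\frac12-\zeta<a_1\le\frac12$,
\[
-\sum_{i>1}a_i\ip{\hat y_1}{\hat y_i}\ge(1-a_1)-3r(1-2a_1)\ge\tfrac12-6r\zeta\ge\tfrac14 .
\]

\paragraph{Part 2.}
Let $\Delta$ be the sum to be bounded, and note that $0\le b_1\le b_2\le b_3$. Let $Z_{ij}$ be the sum of $|y_i|^r|y_j|^r$ over the coordinates where $y_i$ and $y_j$ have opposite signs. Put $Z=Z_{12}+Z_{13}+Z_{23}$, so that $Z\le3$ by the Cauchy--Schwarz inequality. Jensen's inequality gives $Z_{1i}=\E_\nu(Y_i)_+^r\ge(\phi_i)_+^r$.

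At each coordinate, at most one pair $y_i,y_j$ has a positive product. Suppose that there is such a pair, with absolute values $u\ge v>0$. The third vector $y_k$ has the opposite sign there, and its absolute value $w$ satisfies $a_kw\ge(1-a_k)v$. Thus $v/w\le(1-2b_k)/(1+2b_k)\le e^{-4b_k}$. The positive contribution of this coordinate to $\Delta$ is
\[
b_k(uv)^r\le b_ke^{-4rb_k}(uw)^r\le\frac{(uw)^r}{10r},
\]
and $(uw)^r$ is one of the terms of $Z$. Summing over the coordinates gives
\[
\Delta\le\frac Z{10r}-b_3Z_{12}-b_2Z_{13}-b_1Z_{23}.
\]

If $b_1\ge1/(5r)$, then $\Delta\le-Z/(10r)$. Since $a_2\phi_2+a_3\phi_3=a_1\ge\frac12(a_2+a_3)$, one of $\phi_2,\phi_3$ is at least $\frac12$. Hence $Z\ge2^{-r}$, and $\Delta\le-2^{-r}/(10r)\le-e^{-q}$.

If $b_1<1/(5r)$, we use $a_2\ge\frac14$ to obtain
\[
\phi_2\ge\frac{a_1-a_3}{a_2}=1-\frac{2b_1}{a_2}\ge1-\frac8{5r}.
\]
For large $r$, this gives $Z_{12}\ge\frac16$. Since $b_3\ge\frac16$, we conclude that $\Delta\le\frac3{10r}-\frac1{36}\le-e^{-q}$.\qed

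\end{document}
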